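\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{\mathit{id}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\dom}{\mathit{dom}}
\newcommand{\cod}{\mathit{cod}}
\newcommand{\Dom}{\mathit{Dom}}
\newcommand{\Cod}{\mathit{Cod}}
\newcommand{\Sup}{\bigvee}

\begin{document}

\title{Row Sups and Modal Convolution Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of the theorem of Fahrenberg, Johansen, Struth
  and Ziemia\'nski that the functions from a local
  $\ell r$-multisemigroup $X$ into a modal quantale $Q$ form a modal
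  quantale $Q^X$, including its non-local and non-associative
  variants. We split the domain operation of $Q^X$ into a sup over the
  fibres of the source map, which generalises the row sups of a
  matrix, followed by the domain operation of $Q$. Each modal axiom of
  $Q^X$ is then read off from the same axiom of $Q$. The two converse
  correspondences follow by embedding $Q$ and $\Pow X$ into $Q^X$.
  Unlike the original proof, ours does not need the domain operation
  of $Q$ to preserve infinite sups. We show that this property can
  fail, and determine when the original formula for domain remains
  valid.

  \vspace{\baselineskip}

  \textbf{Keywords:} multisemigroups, catoids, quantales, convolution
  algebras, domain operations, modal correspondences.
\end{abstract}


\section{Introduction}\label{S:introduction}

A square matrix $A$ over a quantale $Q$ collapses to a vector $A^\ell$
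when each row is replaced by its sup, and products obey the familiar
rule
\begin{equation*}
  (AB)^\ell = A\,B^\ell.
\end{equation*}
If $Q$ has a domain operation $\dom$, one obtains a domain for $A$ by
applying $\dom$ to the entries of $A^\ell$ and placing the results on
the diagonal. The domain axioms for matrices can then be checked one
row at a time, inside $Q$. The point of this article is that the same
argument constructs modal convolution quantales in general.

These algebras are due to Fahrenberg, Johansen, Struth and
Ziemia\'nski~\cite{FJSZ21}. They replace the index pairs of a matrix
by the elements of an $\ell r$-multisemigroup $X$, which resembles the
set of arrows of a category, except that two elements may have any
number of composites. Their main result~\cite[Theorem 7.1]{FJSZ21}
lifts modal structure from $X$ and $Q$ to the function space $Q^X$ at
three levels: modal prequantales, weakly local modal quantales and
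modal quantales. Two converses~\cite[Theorems 8.4 and 8.5]{FJSZ21}
recover the laws of $X$ and of $Q$. The journal version~\cite{FJSZ23}
calls $\ell r$-multisemigroups \emph{catoids}. The construction has
since been carried over to higher quantales~\cite{CMPS23} and Kleene
algebras~\cite{CSW25}.

The proof in~\cite{FJSZ21} expands the axioms into sups of weighted
$\delta$-functions, with up to four bound variables. It rearranges
these using the compatibility, export and locality laws of $X$, which
are established beforehand with a proof assistant, and it imports the
quantale structure of $Q^X$ from earlier work. Our proof needs neither
the expansions nor the export and locality equations of $X$. It rests
on two rules of matrix calculus: diagonal elements act by scaling, and
row sups satisfy the product rule above. Associativity and locality of
$X$ enter the modal part of the proof only once, in the second rule.
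Infinite sups have to be moved past $\dom$ only for the locality
axiom. Everything used is proved below.

One point in the statement needs care. We take the domain of the sup
of a row, whereas the defining formula in~\cite{FJSZ21} takes the sup
of the domains of its entries. The two agree if the latter sup is
formed among the domain elements of $Q$. They also agree if $\dom$
preserves all sups of $Q$, as the original proof assumes. That
assumption does not follow from the axioms, however, and with sups
formed in $Q$ the original statement has a counterexample
(Example~\ref{ex:counter}). Our version holds for all $Q$, and it
implies the original one for every $X$ and $Q$ for which that is true
(Proposition~\ref{P:compare}).

The ingredients have precedents, the closest in~\cite{FJSZ21} itself.
Domains of matrices are described there by row sups, in the
introduction and in Example~7.3. General row sups appear in Section~11
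as a substitute for domain aimed at stochastic matrices, and their
locality and export laws are calculated. Our contribution is to factor
the domain operation through row sups and to derive the main theorem
from this. The quantale structure of $Q^X$ is known from Rosenthal's
work for powersets~\cite{Ros97} and from that of Dongol, Hayes and
Struth in general~\cite{DHS21}. For the converses we use the embedding
of a powerset algebra into a convolution algebra, as Harding, Walker
and Walker do for lattices~\cite{HWW17}, and a variant of the
$\delta$-function technique of Cranch, Doherty and
Struth~\cite{CDS20}.

Sections~\ref{S:lr} and~\ref{S:modal} fix the definitions and supply
one lemma each about $X$ and $Q$. Section~\ref{S:conv} proves the
lifting theorem. Section~\ref{S:sups} compares the two formulas for
domain, Section~\ref{S:correspondences} proves the converses and
Section~\ref{S:conclusion} concludes.


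\section{$\ell r$-Multisemigroups}\label{S:lr}

The definitions in this section and the next are those
of~\cite{FJSZ21}. A \emph{multimagma} is a non-empty set $X$ with a
map $\odot:X\times X\to\Pow X$. For subsets, $A\odot B$ is the union
of all $x\odot y$ with $x\in A$ and $y\in B$; we omit the braces of
singleton arguments. An \emph{$\ell r$-multimagma} also has a
\emph{source} and a \emph{target} map $\ell,r:X\to X$ with
\begin{equation*}
  x\odot y\neq\emptyset\Rightarrow r(x)=\ell(y),\qquad
  \ell(x)\odot x=\{x\},\qquad x\odot r(x)=\{x\}.
\end{equation*}
It is an \emph{$\ell r$-multisemigroup} if
$(x\odot y)\odot z=x\odot(y\odot z)$ for all $x,y,z$, and \emph{local}
if $r(x)=\ell(y)$ implies $x\odot y\neq\emptyset$. We put $E=\ell(X)$.
Only the following standard facts are needed.

\begin{lemma}\label{P:units}
  Let $X$ be an $\ell r$-multimagma.
  \begin{enumerate}
  \item $E=r(X)$, and $\ell(e)=e=r(e)$ for all $e\in E$.
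  \item For $e\in E$, the set $e\odot x$ is $\{x\}$ if $e=\ell(x)$ and
    empty otherwise.
  \item If $\odot$ is associative, then $x\in y\odot z$ implies
    $\ell(x)=\ell(y)$.
  \end{enumerate}
\end{lemma}
\begin{proof}~
  \begin{enumerate}
  \item As $\ell(x)\odot x$ and $x\odot r(x)$ are non-empty,
    $r(\ell(x))=\ell(x)$ and $r(x)=\ell(r(x))$. So $\ell$ and $r$ have
    the same image, and both fix it pointwise.
  \item If $e\odot x\neq\emptyset$, then $e=r(e)=\ell(x)$, and
    $\ell(x)\odot x=\{x\}$ is an axiom.
  \item We have $x\in(\ell(y)\odot y)\odot z=\ell(y)\odot(y\odot z)$,
    so $x\in\ell(y)\odot u$ for some $u$. By (2), $u=x$ and
    $\ell(y)=\ell(x)$.\qedhere
  \end{enumerate}
\end{proof}


\section{Modal Quantales}\label{S:modal}

A \emph{prequantale} is a complete lattice $Q$, with least element
$\bot$, together with a multiplication that has a unit $1$ and
preserves all sups in each argument. It is a \emph{quantale} if the
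multiplication is associative. For maps $\dom,\cod:Q\to Q$ we consider
the axioms
\begin{align*}
  \dom(\bot)&=\bot, \tag{strictness}\\
  \dom(\alpha\vee\beta)&=\dom(\alpha)\vee\dom(\beta), \tag{binary sups}\\
  \dom(\alpha)&\le 1, \tag{subidentity}\\
  \alpha&\le\dom(\alpha)\cdot\alpha, \tag{absorption}\\
  \dom(\cod(\alpha))&=\cod(\alpha), \tag{compatibility}\\[1ex]
  \dom(\dom(\alpha)\cdot\beta)&=\dom(\alpha)\cdot\dom(\beta), \tag{export}\\
  \dom(\alpha\cdot\dom(\beta))&=\dom(\alpha\cdot\beta). \tag{locality}
\end{align*}
Each axiom is understood to include its \emph{dual}, in which $\dom$
and $\cod$ are exchanged and products are reversed. We call the first
five axioms \emph{basic}. They make $\dom$ and $\cod$ order
preserving.
\begin{itemize}
\item A \emph{modal prequantale} is a prequantale that satisfies the
  basic axioms and export.
\item A \emph{weakly local modal quantale} is an associative modal
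  prequantale.
\item A \emph{modal quantale} is a quantale that satisfies the basic
  axioms and locality.
\end{itemize}
We write $Q_\dom=\dom(Q)$ for the poset of \emph{domain elements}. By
compatibility it equals $\cod(Q)$.

For quantales, the next lemma is in~\cite[Section 5]{FJSZ20}. Its proof
is the least left absorption argument for domain
semirings~\cite{DMS06,DS11}, which does not use associativity.

\begin{lemma}\label{P:sups}
  In a modal prequantale or modal quantale, $\dom(\Sup_i\alpha_i)$ is
  the least upper bound of the $\dom(\alpha_i)$ in $Q_\dom$. It
  therefore depends only on the elements $\dom(\alpha_i)$.
\end{lemma}
\begin{proof}
  Put $\alpha=\Sup_i\alpha_i$. Then $\dom(\alpha)$ is an upper bound
  by order preservation. If $\rho=\dom(\gamma)$ is another one, then
  $\alpha_i\le\dom(\alpha_i)\alpha_i\le\rho\alpha$ for all $i$. Hence
  $\alpha\le\rho\alpha$ and $\dom(\alpha)\le\dom(\rho\alpha)$. With
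  export, $\dom(\rho\alpha)=\rho\,\dom(\alpha)\le\rho$. With locality,
  $\dom(\rho\alpha)=\dom(\rho\,\dom(\alpha))\le\dom(1\cdot\rho)
  =\dom(1\cdot\gamma)=\rho$.
\end{proof}


\section{Modal Convolution Quantales}\label{S:conv}

Let $X$ be an $\ell r$-multimagma and $Q$ a prequantale with maps
$\dom$ and $\cod$. We order $Q^X$ pointwise and define
\emph{convolution} by
\begin{equation*}
  (f\ast g)(x)=\Sup_{x\in y\odot z}f(y)\cdot g(z),
\end{equation*}
where the sup ranges over $y$ and $z$. A function $p\in Q^X$ is
\emph{diagonal} if it has value $\bot$ outside $E$. The diagonal
function with value $1$ on $E$ is written $\id_E$. The \emph{row sup}
$f^\ell\in Q^X$ and the \emph{column sup} $f^r\in Q^X$ of $f$ are
given, for all $e\in X$, by
\begin{equation*}
  f^\ell(e)=\Sup_{\ell(x)=e}f(x)\qquad\text{ and }\qquad
  f^r(e)=\Sup_{r(x)=e}f(x).
\end{equation*}
Domain and codomain on $Q^X$ are then
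\begin{equation}\label{eq:Dom}
  \Dom(f)=\dom\circ f^\ell\qquad\text{ and }\qquad
  \Cod(f)=\cod\circ f^r.
\end{equation}
Reversing $\odot$ and $\cdot$, while exchanging $\ell$ with $r$ and
$\dom$ with $\cod$, reverses $\ast$ and exchanges $\Dom$ with $\Cod$.
Every statement below therefore comes with its dual.

\begin{lemma}\label{P:rows}
  Let $f,g,p\in Q^X$ with $p$ diagonal.
  \begin{enumerate}
  \item $f^\ell$ is diagonal and $p^\ell=p$.
  \item $(p\ast f)(x)=p(\ell(x))\cdot f(x)$.
  \item If $X$ is a local $\ell r$-multisemigroup, then
    $(f\ast g)^\ell(e)=\Sup_{\ell(y)=e}f(y)\cdot g^\ell(r(y))$.
  \end{enumerate}
\end{lemma}
\begin{proof}~
  \begin{enumerate}
  \item The fibre $\ell^{-1}(e)$ is empty if $e\notin E$. Otherwise it
    meets $E$ exactly in $e$.
  \item Only terms $p(y)\cdot f(z)$ with $y\in E$ contribute. By
    Lemma~\ref{P:units}(2), the only such pair with $x\in y\odot z$ is
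    $(y,z)=(\ell(x),x)$.
  \item The left-hand side is the sup of $f(y)\cdot g(z)$ over the
    pairs for which $y\odot z$ has an element with source $e$. By
    locality and Lemma~\ref{P:units}(3), these are the pairs with
    $\ell(y)=e$ and $\ell(z)=r(y)$. Now take the sup over $z$
    first.\qedhere
  \end{enumerate}
\end{proof}

\begin{theorem}\label{P:lifting}
  Let $X$ be an $\ell r$-multimagma. Then
  $(Q^X,\le,\ast,\id_E,\Dom,\Cod)$ is
  \begin{enumerate}
  \item a modal prequantale if $Q$ is one;
  \item a weakly local modal quantale if $Q$ is one and $X$ is an
    $\ell r$-multisemigroup;
  \item a modal quantale if $Q$ is one and $X$ is a local
    $\ell r$-multisemigroup.
  \end{enumerate}
\end{theorem}
\begin{proof}
  Convolution preserves sups in each argument because multiplication
  in $Q$ does, and $\id_E$ is its unit by Lemma~\ref{P:rows}(2) and
  its dual. So $Q^X$ is a prequantale. Moreover,
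  \begin{equation*}
    ((f\ast g)\ast h)(w)=\Sup_{w\in(x\odot y)\odot z}(f(x)g(y))h(z),
    \qquad
    (f\ast(g\ast h))(w)=\Sup_{w\in x\odot(y\odot z)}f(x)(g(y)h(z)),
  \end{equation*}
  so it is a quantale in cases (2) and (3).

  It remains to lift the modal axioms. By Lemma~\ref{P:rows}(1) and
  strictness of $\dom$ and $\cod$, the functions $\Dom(f)$ and
  $\Cod(f)$ are diagonal. The basic axioms lift in all three cases.
  \begin{itemize}
  \item \emph{Strictness and binary sups.} Both $f\mapsto f^\ell$ and
    $\dom$ preserve finite sups.
  \item \emph{Subidentity.} $\Dom(f)$ is diagonal with values below
    $1$.
  \item \emph{Absorption.} Since $f(x)\le f^\ell(\ell(x))$,
    Lemma~\ref{P:rows}(2) gives
    \begin{equation*}
      f(x)\le\dom(f(x))\cdot f(x)\le\Dom(f)(\ell(x))\cdot f(x)
      =(\Dom(f)\ast f)(x).
    \end{equation*}
  \item \emph{Compatibility.} $\Cod(f)$ is its own row sup, so
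    $\Dom(\Cod(f))=\dom\circ\cod\circ f^r=\Cod(f)$.
  \end{itemize}
  Export lifts in cases (1) and (2), and locality in case (3).
  \begin{itemize}
  \item \emph{Export.} Put $p=\Dom(f)$, whose values are domain
    elements. Lemma~\ref{P:rows}(2) gives
    $(p\ast g)^\ell(e)=p(e)\cdot g^\ell(e)$. Hence, for $e\in E$,
    \begin{equation*}
      \Dom(p\ast g)(e)=\dom(p(e)\cdot g^\ell(e))
      =p(e)\cdot\dom(g^\ell(e))=(p\ast\Dom(g))(e).
    \end{equation*}
    Outside $E$, both sides are $\bot$.
  \item \emph{Locality.} Apply Lemma~\ref{P:rows}(3) to $g$ and to
    $\Dom(g)$, which is its own row sup:
    \begin{align*}
      \Dom(f\ast g)(e)
      &=\dom\Big(\Sup_{\ell(y)=e}f(y)\cdot g^\ell(r(y))\Big),\\
      \Dom(f\ast\Dom(g))(e)
      &=\dom\Big(\Sup_{\ell(y)=e}f(y)\cdot\dom(g^\ell(r(y)))\Big).
    \end{align*}
    For each $y$, the two products have the same domain by locality in
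    $Q$. The right-hand sides are therefore equal by
    Lemma~\ref{P:sups}.\qedhere
  \end{itemize}
\end{proof}

\begin{remark}
  The weak locality law
  $\dom(\alpha\beta)\le\dom(\alpha\,\dom(\beta))$ needs no separate
  lifting, as it holds in every weakly local modal quantale. Indeed,
  $\gamma=\alpha\,\dom(\beta)$ satisfies
  $\alpha\beta\le\gamma\beta\le\dom(\gamma)(\gamma\beta)$, and export
  yields
  $\dom(\alpha\beta)\le\dom(\gamma)\dom(\gamma\beta)\le\dom(\gamma)$.
\end{remark}

\begin{example}[Matrices and Powersets]~
  \begin{enumerate}
  \item Let $X=I\times I$ for a non-empty set $I$, with
    $\ell(i,j)=(i,i)$, $r(i,j)=(j,j)$ and
    $(i,j)\odot(j,k)=\{(i,k)\}$, all other composites being empty.
    Then $Q^X$ consists of $I\times I$-matrices.
    Lemma~\ref{P:rows}(2) says that a diagonal matrix scales rows, and
    Lemma~\ref{P:rows}(3) is the rule $(AB)^\ell=A\,B^\ell$.
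  \item For the two-element quantale, with $\dom$ and $\cod$ the
    identity, $Q^X$ is $\Pow X$ and the row sup of a set is its image
    under $\ell$. Theorem~\ref{P:lifting} then yields the modal
    powerset algebras of~\cite[Section 6]{FJSZ21}.\qed
  \end{enumerate}
\end{example}


\section{Sups of Domain Elements}\label{S:sups}

This section relates Theorem~\ref{P:lifting} to the wording
of~\cite[Theorem 7.1]{FJSZ21}. Evaluated at $e\in X$, the operations
defined there are
\begin{equation}\label{eq:Dom'}
  \Dom'(f)(e)=\Sup_{\ell(x)=e}\dom(f(x))\qquad\text{ and }\qquad
  \Cod'(f)(e)=\Sup_{r(x)=e}\cod(f(x)).
\end{equation}

\begin{proposition}\label{P:compare}
  Let $X$ be an $\ell r$-multimagma and $Q$ a modal prequantale or
  modal quantale. Then $\Dom'=\Dom$ and $\Cod'=\Cod$ in each of the
  following cases.
  \begin{enumerate}
  \item The sups in \eqref{eq:Dom'} are formed in $Q_\dom$.
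  \item They are formed in $Q$, and $\dom,\cod:Q\to Q$ preserve all
    sups.
  \item They are formed in $Q$, and $\Dom'$ and $\Cod'$ satisfy the
    compatibility axioms.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Case (1) is Lemma~\ref{P:sups}, and (2) is immediate. For (3), the
  function $p=\Dom'(f)$ is diagonal, so compatibility gives
  $p=\Cod'(p)=\cod\circ p$. The sup $p(e)$, formed in $Q$, thus lies
  in $Q_\dom$. It is then also the sup in $Q_\dom$, and (1) applies.
\end{proof}

Case (2) is the setting of the original proof. Case (3) shows that
nothing has been lost: with sups in $Q$, the operations
\eqref{eq:Dom'} make $Q^X$ modal, at the level given by
Theorem~\ref{P:lifting}, if and only if they coincide with
\eqref{eq:Dom}. They do not always coincide.

\begin{example}\label{ex:counter}
  On the quantale $Q=([0,1],\le,\min,1)$ let
  \begin{equation*}
    \dom(\alpha)=\cod(\alpha)=
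    \begin{cases}
      \alpha & \text{ if }\alpha<\tfrac12,\\
      1 & \text{ otherwise}.
    \end{cases}
  \end{equation*}
  This map is idempotent, fixes $0$ and satisfies
  $\alpha\le\dom(\alpha)$. As an order-preserving map on a chain, it
  preserves binary $\min$ and $\max$. All axioms of
  Section~\ref{S:modal} follow, so $Q$ is a modal quantale. Let $X$ be
  the monoid $(\mathbb{N},+)$, a local $\ell r$-multisemigroup with
  $\ell$ and $r$ constantly $0$, and let
  $f(n)=\frac12-\frac1{n+2}$. With sups in $Q$,
  \begin{equation*}
    \Dom'(f)(0)=\tfrac12\qquad\text{ but }\qquad
    \Cod'(\Dom'(f))(0)=\cod(\tfrac12)=1,
  \end{equation*}
  so compatibility fails. In contrast, $\Dom(f)(0)=1$.\qed
\end{example}

The law $\dom(\Sup A)=\Sup\dom(A)$, which~\cite{FJSZ21} quotes
from~\cite{FJSZ20}, must therefore be read with the second sup in
$Q_\dom$, as the proof in~\cite{FJSZ20} specifies.


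\section{Correspondences}\label{S:correspondences}

To recover the laws of $X$ and $Q$ from those of $Q^X$, we locate
copies of $\Pow X$ and $Q$ inside $Q^X$. The definitions of $\ast$,
$\Dom$ and $\Cod$ make sense for arbitrary maps $\ell,r:X\to X$ and
$\dom,\cod:Q\to Q$. In the first theorem we assume nothing about
$\ell$ and $r$, nor about the form of the unit of $Q^X$.

\begin{theorem}\label{P:to-X}
  Let $X$ be a multimagma with maps $\ell,r:X\to X$. If $Q$ and $Q^X$
  are modal quantales and $1\neq\bot$ in $Q$, then $X$ is a local
  $\ell r$-multisemigroup.
\end{theorem}
\begin{proof}
  For $A\subseteq X$, let $\chi_A$ be $1$ on $A$ and $\bot$ elsewhere.
  Then $\chi:\Pow X\to Q^X$ is an order embedding. Absorption and
  subidentity give $\dom(1)=1=\cod(1)$, so
  \begin{equation*}
    \chi_A\ast\chi_B=\chi_{A\odot B},\qquad
    \Dom(\chi_A)=\chi_{\ell(A)},\qquad \Cod(\chi_A)=\chi_{r(A)}.
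  \end{equation*}
  Associativity, absorption and locality thus pass from $Q^X$ to
  $\Pow X$.

  If $e$ is a value of $\ell$ or $r$, then $\chi_{\{e\}}$ is below the
  unit of $Q^X$, so $e\odot y$ and $y\odot e$ are subsets of $\{y\}$.
  With absorption this gives $\ell(x)\odot x=\{x\}=x\odot r(x)$.
  Consequently $x\odot y=x\odot(r(x)\odot\ell(y))\odot y$. If this set
  is non-empty, then so is
  $r(x)\odot\ell(y)\subseteq\{r(x)\}\cap\{\ell(y)\}$, whence
  $r(x)=\ell(y)$. Conversely, if $r(x)=\ell(y)$, then
  $\ell(x\odot y)=\ell(x\odot\ell(y))=\{\ell(x)\}$, so
  $x\odot y\neq\emptyset$.
\end{proof}

\begin{theorem}\label{P:to-Q}
  Let $X$ be an $\ell r$-multimagma and $Q$ a prequantale with maps
  $\dom,\cod:Q\to Q$. If $Q^X$ is a modal prequantale, a weakly local
  modal quantale or a modal quantale, then so is $Q$.
\end{theorem}
\begin{proof}
  The set $E$ is non-empty. Evaluating the strictness axioms of $Q^X$
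  at one of its elements gives $\dom(\bot)=\bot=\cod(\bot)$. Let
  $\hat\alpha$ be the diagonal function with value $\alpha$ on $E$.
  The map $\alpha\mapsto\hat\alpha$ is injective and preserves sups
  and the unit. It preserves products by Lemma~\ref{P:rows}(2), and
  domain and codomain by Lemma~\ref{P:rows}(1) and its dual. So $Q$ is
  isomorphic to a subalgebra of $Q^X$, and it inherits all identities
  and inequalities.
\end{proof}

\begin{remark}
  Both proofs apply unchanged to the operations \eqref{eq:Dom'} with
  sups in $Q$, which take the same values on $\chi_A$ and
  $\hat\alpha$. They thus establish Theorems 8.4 and 8.5
  of~\cite{FJSZ21}. For the latter, the hypotheses that $X$ be
  associative or local are not needed.
\end{remark}


\section{Conclusion}\label{S:conclusion}

Writing $\Dom(f)=\dom\circ f^\ell$ separates the roles of $X$ and $Q$
in a modal convolution algebra. The structure of $X$ determines how
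row sups and diagonal functions multiply, and the modal axioms are
then checked on values in $Q$. This gives all three levels of the
lifting theorem by one argument, without any assumption on how $\dom$
acts on infinite sups. Two embeddings complete the triangle of
correspondences.


\end{document}
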